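\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of the Large-Sample Properties of Non-Stationary Source Separation for Gaussian Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-stationary source separation recovers latent signals from their linear mixtures by using changes in variance over time. One of its standard methods, NSS-JD, jointly diagonalizes the covariance matrices of consecutive blocks of observations. Bachoc, Muehlmann, Nordhausen and Virta proved that, for finitely dependent Gaussian sources, NSS-JD is consistent and asymptotically normal when the block length is fixed and the number of blocks grows. We give a short, elementary proof of both results, under the same assumptions and with the same limiting covariance. The proof treats the diagonalization criterion as a single quartic polynomial whose coefficients are averages over the blocks. Consistency then follows from one identity for its mean, and normality from two linear equations for each pair of sources.
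\end{abstract}

\section{Introduction}

In blind source separation, an observed $p$-variate time series is modelled as
\begin{equation}\label{eq:model}
X_t = A Z_t ,
\end{equation}
where neither the sources $Z_t$ nor the invertible \textit{mixing matrix} $A$ are known. The aim is to estimate the \textit{unmixing matrix} $A^{-1}$, see \cite{ComonJutten}. \textit{Non-stationary source separation} (NSS) does this by using the different ways in which the variances of the sources evolve \cite{Choi1,Choi2,PhamCardoso}. The method considered here, NSS-JD, cuts the series into $K$ blocks, whitens it, and finds the rotation that brings the $K$ block covariance matrices closest to diagonal form.

Limit theorems for the joint diagonalization of a fixed number of matrices are available for stationary time series \cite{SOBI} and for random fields \cite{SBSS}. They rely on each matrix being estimated consistently. This fails for NSS-JD with a fixed block length, since every block covariance matrix is then computed from a bounded number of observations. Bachoc, Muehlmann, Nordhausen and Virta \cite{BMNV} showed that NSS-JD is nevertheless consistent and asymptotically normal as $K\to\infty$. Theirs is the only proof known to us, and we refer throughout to its arXiv version. It goes through twelve lemmas. For consistency it uses Rosenthal's inequality, a bound on Gaussian maxima, an equicontinuity argument and a uniqueness theorem for joint diagonalizers. For normality it introduces exponential coordinates on the orthogonal group, expands the whitening matrix inside the gradient, computes the full Hessian, bounds the third derivatives and invokes a central limit theorem for weakly dependent arrays.

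Our proof starts from the observation that, however large $K$ is, the criterion is one polynomial of degree four in $p^2$ variables. Its finitely many coefficients are averages over the blocks, so a variance bound on them controls the criterion and its derivatives at once. Its mean is described by a single $p\times p$ matrix, and from this description the maximizers can be read off. Finally, we keep whitening as a constraint. The constraint and a rotation of two rows give two linear equations for the two corresponding off-diagonal errors, and solving them finishes the argument. None of the tools listed above is needed. The deepest result we quote is Lyapunov's central limit theorem for independent summands.

Several ingredients have earlier sources. Linearizing the whitening constraint together with pairwise estimating equations is the method of Miettinen et al.\ \cite{SOBI,Fourth}; first-order perturbations of joint diagonalizers were studied by Cardoso \cite{Cardoso}. That the squared entries of an orthogonal matrix have unit row and column sums is a classical tool for fourth-order contrasts \cite{Comon}. The mean of the criterion was computed, in another form and by a longer calculation, in \cite{BMNV}, from which we also take the use of block-centered sources and of subsequences. Our contribution is the reduction to one polynomial, which makes these ideas sufficient when the number of matrices grows.

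Section~\ref{sec:nss} defines the model and the estimator, Section~\ref{sec:results} states the assumptions and the theorems, and Section~\ref{sec:conclusion} comments on what else the proof gives. The limiting covariance matrix is defined in Appendix~\ref{app:cov}. Appendices~\ref{app:setting}--\ref{app:normality} contain the complete proofs, and Appendix~\ref{app:compare} checks that the covariance matrix is that of \cite{BMNV}.

\section{Non-stationary source separation}\label{sec:nss}

\subsection{NSS model}

Fix the dimension $p$ and a block length $s\geq 2$. The series \eqref{eq:model} is observed for $t=1,\ldots,Ks$, and its $i$th block consists of the times $s(i-1)+1,\ldots,si$. We write $Z_t^{(k)}$ for the $k$th source, and $\bar X_i$, $\bar Z_i$ for the sample means of $X_t$, $Z_t$ over the $i$th block.

\subsection{NSS-JD estimate of the unmixing matrix}

The block covariance matrices and their average are
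\[
\hat C_{X,i}=\frac1s\sum_{a=1}^s (X_{s(i-1)+a}-\bar X_i)(X_{s(i-1)+a}-\bar X_i)',
\qquad
\hat C_X=\frac1K\sum_{i=1}^K \hat C_{X,i}.
\]
Let $\mathcal O_p$ be the orthogonal group and $\|\cdot\|$ the Frobenius norm. An NSS-JD estimate is a matrix $\hat W_K=\hat U_K\hat C_X^{-1/2}$, where the square root is symmetric positive definite and $\hat U_K$ is any measurable choice of
\begin{equation}\label{eq:estimator}
\hat U_K\in\operatorname*{argmax}_{U\in\mathcal O_p}\ \sum_{i=1}^K
\bigl\|\operatorname{diag}\bigl(U\hat C_X^{-1/2}\hat C_{X,i}\hat C_X^{-1/2}U'\bigr)\bigr\|^2 .
\end{equation}
If $\hat C_X$ is singular, $\hat W_K$ may be defined arbitrarily. The probability of this event will tend to zero.

\section{Large-sample properties of NSS-JD}\label{sec:results}

\subsection{Assumptions}

Let $\hat C_i$ and $\hat C$ be defined like $\hat C_{X,i}$ and $\hat C_X$, with $Z$ in place of $X$, and put $C_i=\E\hat C_i$. The following five conditions are those of \cite{BMNV}.

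\begin{cond}\label{c:gauss}
The sources $Z^{(1)},\ldots,Z^{(p)}$ are mutually independent Gaussian processes.
\end{cond}

\begin{cond}\label{c:dep}
For some fixed $L\in\mathbb N$, the $i$th and $j$th blocks of each source are independent whenever $|i-j|\geq L$.
\end{cond}

Condition~\ref{c:dep} concerns pairs of blocks. By joint Gaussianity, it implies that any groups of blocks whose index sets are at distance at least $L$ from each other are mutually independent.

\begin{cond}\label{c:mean}
The mean $\E Z_t$ is constant within each block.
\end{cond}

\begin{cond}\label{c:var}
The variances $\Var(Z_t^{(k)})$ are bounded by a fixed constant.
\end{cond}

Thus centering a block removes its mean and leaves Gaussian variables of bounded variance. In particular, $C_i$ is diagonal. The last condition distinguishes the sources from each other.

\begin{cond}\label{c:sep}
For some fixed $\delta>0$, the number $N_K$ of indices $i\leq K$ for which the diagonal entries of $C_i$ are at least $\delta$, and at least $\delta$ apart, satisfies $\liminf_{K\to\infty} N_K/K>0$.
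\end{cond}

As in \cite{BMNV}, the conditions refer to sources scaled so that
\[
\E\hat C=I_p .
\]
The scaling has to vary with $K$, since otherwise every $C_i$ would equal $I_p$. We therefore let the law of the sources depend on $K$, while the constants in the conditions do not. The matrix $A$ may be fixed, or it may depend on $K$ as long as $A^{-1}$ stays bounded.

\subsection{Consistency and limiting normality}

The criterion in \eqref{eq:estimator} ignores the order and the signs of the rows of $U$. The results are therefore stated up to the group $\mathcal G_p$ of signed permutation matrices.

\begin{thm}[\cite{BMNV}]\label{thm:consistency}
Under Conditions \ref{c:gauss}--\ref{c:sep}, every sequence $\hat W_K$ of NSS-JD estimates admits random matrices $\hat G_K\in\mathcal G_p$ for which $\hat G_K\hat W_K-A^{-1}\to0$ in probability as $K\to\infty$.
\end{thm}

\begin{thm}[\cite{BMNV}]\label{thm:normality}
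In the setting of Theorem~\ref{thm:consistency}, let $Q_K$ be the law of the vectorization of $K^{1/2}(\hat G_K\hat W_K-A^{-1})$, and let $\Sigma_K$ be as in Appendix~\ref{app:cov}. Then $\Sigma_K$ stays bounded as $K\to\infty$, and
\[
d_w\bigl(Q_K,\ \mathcal N(0,\Sigma_K)\bigr)\longrightarrow0
\]
for every metric $d_w$ that metrizes weak convergence on $\mathbb R^{p^2}$.
\end{thm}

The matrices $\Sigma_K$ need not converge and may be singular.

\section{Conclusion}\label{sec:conclusion}

The large-sample behavior of NSS-JD is governed by finitely many averages, although the number of diagonalized matrices grows. Besides shortening the proof, this view gives two small refinements. First, the estimator equals its linear approximation up to an error $O_p(K^{-1})$, see \eqref{eq:expansion}, where \cite{BMNV} obtains $o_p(K^{-1/2})$. Second, Condition~\ref{c:sep} is used only to get the lower bound \eqref{eq:gap}, which can replace it in both theorems. Different pairs of sources may thus be separated by different blocks, and by their correlations within a block as well as by their variances.

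\appendix

\section{Limiting covariance matrix of NSS-JD}\label{app:cov}

Collect the centered $i$th block of the $k$th source in the vector
\[
Y_{ik}=s^{-1/2}\bigl(Z^{(k)}_{s(i-1)+a}-\bar Z_i^{(k)}\bigr)_{a=1,\ldots,s},
\qquad\text{so that}\qquad [\hat C_i]_{jk}=Y_{ij}'Y_{ik}.
\]
By Conditions \ref{c:gauss}, \ref{c:mean} and \ref{c:var}, the vectors $Y_{i1},\ldots,Y_{ip}$ are independent, centered and Gaussian, and their covariance matrices $R_{i1},\ldots,R_{ip}$ are uniformly bounded. Note that $\tr R_{ik}=[C_i]_{kk}$. Define the bounded symmetric matrix $B=(b_{jk})$ and the numbers $h_{jk}$ by
\[
b_{jk}=\frac1K\sum_{i=1}^K\bigl\{\tr R_{ij}\,\tr R_{ik}+2\tr(R_{ij}R_{ik})\bigr\},
\qquad
h_{jk}=b_{jj}+b_{kk}-2b_{jk}.
\]
By Condition~\ref{c:sep} there is a constant $c>0$ such that, for $j\neq k$ and all large $K$,
\begin{equation}\label{eq:gap}
h_{jk}=\frac1K\sum_{i=1}^K\Bigl\{\bigl([C_i]_{jj}-[C_i]_{kk}\bigr)^2+2\|R_{ij}-R_{ik}\|^2\Bigr\}\geq c ,
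\end{equation}
since the average is at least $\delta^2N_K/K$. We consider only such $K$. Let $M_K$ be the random $p\times p$ matrix with entries
\begin{align*}
[M_K]_{jj}&=-\frac1{2\sqrt K}\sum_{i=1}^K\bigl([\hat C_i]_{jj}-[C_i]_{jj}\bigr),\\
[M_K]_{jk}&=\frac1{h_{jk}\sqrt K}\sum_{i=1}^K[\hat C_i]_{jk}\bigl([\hat C_i]_{jj}-[\hat C_i]_{kk}-b_{jj}+b_{jk}\bigr),
\qquad j\neq k.
\end{align*}
All summands are centered, those in the second line because they are odd functions of $Y_{ij}$. The matrix $\Sigma_K$ of Theorem~\ref{thm:normality} is the covariance matrix of the vectorization of $M_KA^{-1}$.

\section{Setting and notation}\label{app:setting}

We write $e_1,\ldots,e_p$ for the standard basis of $\mathbb R^p$ and $\odot$ for the entrywise product. The rows of a $p\times p$ matrix $\Gamma$ are $\gamma_1',\ldots,\gamma_p'$.

Dependence between blocks enters only through the following standard fact. We include its proof, which is Bernstein's blocking argument as used in \cite{HR}.

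\begin{lem}\label{lem:averages}
For $i=1,\ldots,K$, let $\xi_i$ be a polynomial in the entries of $Y_{i1},\ldots,Y_{ip}$ with $\E\xi_i=0$, whose degree and coefficients are bounded uniformly in $i$ and $K$. Then $S_K=K^{-1/2}\sum_i\xi_i$ has bounded variance. Along any subsequence on which $\Var(S_K)\to\sigma^2$, it converges in law to $\mathcal N(0,\sigma^2)$.
\end{lem}

\begin{proof}
The $\xi_i$ have uniformly bounded moments of each order, and each is correlated with fewer than $2L$ of them. Hence $\Var(\sum_{i\in J}\xi_i)=O(|J|)$ uniformly over index sets $J$. This gives the first claim.

The second claim is trivial if $\sigma=0$. Otherwise, cut $\{1,\ldots,K\}$ alternately into runs of length $n=\lceil K^{1/5}\rceil$ and gaps of length $L$, the last piece being possibly shorter. The gaps contain $O(K/n)$ indices, so deleting them changes $S_K$ by $o(1)$ in mean square. What remains is a sum of $O(K/n)$ independent centered terms, one for each run. Their variances add up to $\sigma^2+o(1)$, and their third absolute moments add up to $O\bigl((K/n)\,n^3K^{-3/2}\bigr)=o(1)$. By Lyapunov's theorem \cite[Theorem~27.3]{Billingsley}, a sum with these properties converges in law to $\mathcal N(0,\sigma^2)$.
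\end{proof}

For an arbitrary $p\times p$ matrix $\Gamma$, put
\[
\hat F(\Gamma)=\frac1K\sum_{i=1}^K\sum_{j=1}^p(\gamma_j'\hat C_i\gamma_j)^2,
\qquad F(\Gamma)=\E\hat F(\Gamma).
\]
These are quartic polynomials in the entries of $\Gamma$. Each coefficient of $\hat F$ is the average over $i$ of a fixed polynomial in $Y_{i1},\ldots,Y_{ip}$, and so is each entry of $\hat C$. By the variance bound of Lemma~\ref{lem:averages},
\begin{equation}\label{eq:coefficients}
\hat C-I_p\ \text{ and all coefficients of }\ \hat F-F\ \text{ are }\ O_p(K^{-1/2}).
\end{equation}
In particular, $\hat C$ and $\hat C_X=A\hat CA'$ are invertible with probability tending to one, and we work on that event.

The matrices $U\hat C_X^{-1/2}$, $U\in\mathcal O_p$, are exactly the solutions $W$ of $W\hat C_XW'=I_p$. Moreover, $W\hat C_{X,i}W'=(WA)\hat C_i(WA)'$. Thus \eqref{eq:estimator} says that
\begin{equation}\label{eq:problem}
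\hat W_KA\ \text{ maximizes }\ \hat F(\Gamma)\ \text{ subject to }\ \Gamma\hat C\Gamma'=I_p .
\end{equation}
The same is then true of $G\hat W_KA$ for every $G\in\mathcal G_p$.

It remains to compute $F$. A centered Gaussian vector $V$ with covariance matrix $R$ satisfies $\E\|V\|^4=(\tr R)^2+2\tr(R^2)$, as one sees by diagonalizing $R$. Now $\gamma_j'\hat C_i\gamma_j=\|V\|^2$ for $V=\sum_l\Gamma_{jl}Y_{il}$, which has covariance matrix $R=\sum_l\Gamma_{jl}^2R_{il}$. Therefore
\begin{equation}\label{eq:mean}
F(\Gamma)=\sum_{j,l,m}b_{lm}\Gamma_{jl}^2\Gamma_{jm}^2
=\sum_j(\gamma_j\odot\gamma_j)'B(\gamma_j\odot\gamma_j).
\end{equation}

\section{Consistency}\label{app:consistency}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
Substitute $b_{lm}=(b_{ll}+b_{mm}-h_{lm})/2$ in \eqref{eq:mean}. For $U\in\mathcal O_p$, whose rows and columns are unit vectors, the first two terms contribute $\tr B=F(I_p)$. Since $h_{ll}=0$, we obtain from \eqref{eq:gap}
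\begin{equation}\label{eq:identity}
F(I_p)-F(U)=\sum_j\sum_{l<m}h_{lm}U_{jl}^2U_{jm}^2\geq c\,\omega(U),
\end{equation}
where $\omega(U)=\sum_j\sum_{l<m}U_{jl}^2U_{jm}^2$.

The coefficients of $F$ are bounded, so \eqref{eq:coefficients} gives $\hat F(U\hat C^{-1/2})=F(U)+o_p(1)$ uniformly in $U\in\mathcal O_p$. By \eqref{eq:problem}, we can write $\hat W_KA=\tilde U\hat C^{-1/2}$ with $\tilde U\in\mathcal O_p$, and $\hat F(\tilde U\hat C^{-1/2})\geq\hat F(\hat C^{-1/2})$. Hence $F(I_p)-F(\tilde U)\leq o_p(1)$, and \eqref{eq:identity} gives $\omega(\tilde U)=o_p(1)$.

The function $\omega$ does not depend on $K$ and is continuous on the compact set $\mathcal O_p$. It vanishes only when each row has a single non-zero entry, that is, on $\mathcal G_p$. So the distance from $\tilde U$ to $\mathcal G_p$ is $o_p(1)$. Let $\hat G_K'$ be the element of $\mathcal G_p$ nearest to $\tilde U$, with ties broken in a fixed order. Then
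\[
\hat\Gamma:=\hat G_K\hat W_KA=\hat G_K\tilde U\hat C^{-1/2}=I_p+o_p(1),
\]
and we multiply on the right by $A^{-1}$.
\end{proof}

\section{Asymptotic normality}\label{app:normality}

\begin{proof}[Proof of Theorem~\ref{thm:normality}]
Write $\hat\Gamma=I_p+\Delta$ and $r=\|\Delta\|+K^{-1/2}$, so that $r=o_p(1)$. Below, $O_p(r^m)$ stands for $r^m$ times a quantity bounded in probability.

\textit{The constraint.} Expanding $\hat\Gamma\hat C\hat\Gamma'=I_p$ and using \eqref{eq:coefficients}, we get
\begin{equation}\label{eq:first}
\Delta+\Delta'=I_p-\hat C+O_p(r^2).
\end{equation}

\textit{A rotation of two rows.} Fix $j\neq k$. Replacing $\gamma_j$ and $\gamma_k$ by $\gamma_j\cos\theta+\gamma_k\sin\theta$ and $\gamma_k\cos\theta-\gamma_j\sin\theta$ preserves the constraint in \eqref{eq:problem}. For a quartic polynomial $P(\Gamma)$, let $\mathcal DP(\Gamma)$ be one quarter of its derivative along this rotation at $\theta=0$. Then $\mathcal D\hat F(\hat\Gamma)=0$ by maximality. From the definition of $\hat F$ and from \eqref{eq:mean},
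\begin{align*}
\mathcal D\hat F(I_p)&=\frac1K\sum_{i=1}^K[\hat C_i]_{jk}\bigl([\hat C_i]_{jj}-[\hat C_i]_{kk}\bigr),\\
\mathcal DF(\Gamma)&=(\gamma_j\odot\gamma_j-\gamma_k\odot\gamma_k)'B(\gamma_j\odot\gamma_k).
\end{align*}
In particular, $\mathcal DF(I_p)=0$. Since $\mathcal D$ is a fixed linear map on the space of quartic polynomials, $\mathcal D(\hat F-F)$ has coefficients $O_p(K^{-1/2})$ by \eqref{eq:coefficients}. Its values at $\hat\Gamma$ and at $I_p$ therefore differ by $O_p(r^2)$, that is,
\[
-\mathcal DF(\hat\Gamma)=\mathcal D\hat F(I_p)+O_p(r^2).
\]
At $\Gamma=\hat\Gamma$, the two vectors in the formula for $\mathcal DF$ are $e_j-e_k+O_p(r)$ and $\Delta_{kj}e_j+\Delta_{jk}e_k+O_p(r^2)$. Hence
\begin{equation}\label{eq:second}
(b_{kk}-b_{jk})\Delta_{jk}-(b_{jj}-b_{jk})\Delta_{kj}=\mathcal D\hat F(I_p)+O_p(r^2).
\end{equation}

\textit{Solving the two equations.} By \eqref{eq:first}, $\Delta_{kj}=-\Delta_{jk}-[\hat C]_{jk}+O_p(r^2)$. Inserting this in \eqref{eq:second} gives
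\[
h_{jk}\Delta_{jk}=\mathcal D\hat F(I_p)-(b_{jj}-b_{jk})[\hat C]_{jk}+O_p(r^2).
\]
Divide by $h_{jk}\geq c$. Together with the diagonal of \eqref{eq:first}, this says that
\[
\Delta=K^{-1/2}M_K+O_p(r^2).
\]
By Lemma~\ref{lem:averages}, $M_K=O_p(1)$. As $r=o_p(1)$, it follows that $r\leq O_p(K^{-1/2})+o_p(1)\,r$, and so $r=O_p(K^{-1/2})$. We conclude that
\begin{equation}\label{eq:expansion}
\hat G_K\hat W_K-A^{-1}=\Delta A^{-1}=K^{-1/2}M_KA^{-1}+O_p(K^{-1}).
\end{equation}

\textit{The limit.} Lemma~\ref{lem:averages} applies to every fixed linear combination of the entries of $M_KA^{-1}$. Thus $\Sigma_K$ is bounded, and every subsequence has a further subsequence along which $\Sigma_K$ converges to some $\Sigma$. Along the latter, $Q_K$ converges weakly to $\mathcal N(0,\Sigma)$, by Lemma~\ref{lem:averages}, \eqref{eq:expansion} and the Cram\'er--Wold device. So does $\mathcal N(0,\Sigma_K)$. By the triangle inequality, $d_w(Q_K,\mathcal N(0,\Sigma_K))\to0$ along a subsequence of every subsequence, and hence along the whole sequence.
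\end{proof}

\section{Agreement with the original covariance formula}\label{app:compare}

The proofs are complete, and this appendix only translates notation. Let $\hat T=-(\hat C-I_p)/2$ and $\hat Q_{i,jk}=\hat C_ie_je_k'\hat C_i$. For $j\neq k$, put
\begin{align*}
\phi_{jk}=\frac1K\sum_{i=1}^K\Bigl\{&e_j'\hat Q_{i,jj}e_k+2e_j'\hat T\,\E[\hat Q_{i,jj}e_k]\\
&+e_j'\hat T\,\E[\hat Q_{i,kj}e_j]+\E[e_j'\hat Q_{i,jj}]\,\hat Te_k\Bigr\}.
\end{align*}
The quantities $\bar\nabla_0$ and $H$ defined in \cite[Appendix~A]{BMNV} are $[\bar\nabla_0]_{jk}=4(\phi_{jk}-\phi_{kj})$ and, by the equality in \eqref{eq:gap}, $H_{j,k}=4h_{jk}$. Let $\hat V$ be the skew-symmetric matrix with $\hat V_{jk}=[\bar\nabla_0]_{jk}/H_{j,k}$ for $j<k$. The limiting covariance matrix of \cite{BMNV} is that of $K^{1/2}(\hat V+\hat T)A^{-1}$.\footnote{The cross term in the covariance matrix of $K^{1/2}(\hat V+\hat T)$ is printed there as $-\Sigma_{\mathrm{cross}}$, where $\Sigma_{\mathrm{cross}}$ is the cross-covariance of $K^{1/2}\hat V$ and $K^{1/2}(\hat C-I_p)$. As a covariance matrix is symmetric, this must be read as $-(\Sigma_{\mathrm{cross}}+\Sigma_{\mathrm{cross}}')/2$, which defines the same quadratic form.} We check that $K^{1/2}(\hat V+\hat T)=M_K$.

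A product of entries of $\hat C_i$ has mean zero if some index occurs in it an odd number of times. The three expectations in $\phi_{jk}$ are therefore
\[
\tr(R_{ij}R_{ik})\,e_k,\qquad
\tr R_{ij}\,\tr R_{ik}\,e_k,\qquad
\bigl\{(\tr R_{ij})^2+2\tr(R_{ij}^2)\bigr\}\,e_j',
\]
so that $\phi_{jk}=K^{-1}\sum_i[\hat C_i]_{jj}[\hat C_i]_{jk}+(b_{jk}+b_{jj})\hat T_{jk}$. Consequently, for $j\neq k$,
\[
h_{jk}[\hat V+\hat T]_{jk}
=\frac1K\sum_{i=1}^K[\hat C_i]_{jk}\bigl([\hat C_i]_{jj}-[\hat C_i]_{kk}\bigr)
+(b_{jj}-b_{kk}+h_{jk})\hat T_{jk}.
\]
The last term equals $-(b_{jj}-b_{jk})[\hat C]_{jk}$, so the right side is $K^{-1/2}h_{jk}[M_K]_{jk}$. On the diagonal, $\hat V_{jj}=0$ and $K^{1/2}\hat T_{jj}=[M_K]_{jj}$. Hence the two covariance matrices coincide for every $K$ under consideration.

\begin{thebibliography}{99}

\bibitem{SBSS}
F.~Bachoc, M.~G. Genton, K.~Nordhausen, A.~Ruiz-Gazen and J.~Virta.
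Spatial blind source separation.
\textit{Biometrika}, 107:627--646, 2020.

\bibitem{BMNV}
F.~Bachoc, C.~Muehlmann, K.~Nordhausen and J.~Virta.
Large-sample properties of non-stationary source separation for Gaussian signals.
\textit{Electronic Journal of Statistics}, 18:2241--2291, 2024. Preprint arXiv:2209.10176, 2022.

\bibitem{Billingsley}
P.~Billingsley.
\textit{Probability and Measure}, third edition. Wiley, 1995.

\bibitem{Cardoso}
J.-F. Cardoso.
Perturbation of joint diagonalizers.
Technical report, T\'el\'ecom Paris, 1994.

\bibitem{Choi1}
S.~Choi and A.~Cichocki.
Blind separation of nonstationary sources in noisy mixtures.
\textit{Electronics Letters}, 36:848--849, 2000.

\bibitem{Choi2}
S.~Choi and A.~Cichocki.
Blind separation of nonstationary and temporally correlated sources from noisy mixtures.
In \textit{Neural Networks for Signal Processing X}. IEEE, 2000.

\bibitem{Comon}
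P.~Comon.
Independent component analysis, a new concept?
\textit{Signal Processing}, 36:287--314, 1994.

\bibitem{ComonJutten}
P.~Comon and C.~Jutten, editors.
\textit{Handbook of Blind Source Separation}. Academic Press, 2010.

\bibitem{HR}
W.~Hoeffding and H.~Robbins.
The central limit theorem for dependent random variables.
\textit{Duke Mathematical Journal}, 15:773--780, 1948.

\bibitem{SOBI}
J.~Miettinen, K.~Illner, K.~Nordhausen, H.~Oja, S.~Taskinen and F.~J. Theis.
Separation of uncorrelated stationary time series using autocovariance matrices.
\textit{Journal of Time Series Analysis}, 37:337--354, 2016.

\bibitem{Fourth}
J.~Miettinen, S.~Taskinen, K.~Nordhausen and H.~Oja.
Fourth moments and independent component analysis.
\textit{Statistical Science}, 30:372--390, 2015.

\bibitem{PhamCardoso}
D.-T. Pham and J.-F. Cardoso.
Blind separation of instantaneous mixtures of nonstationary sources.
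\textit{IEEE Transactions on Signal Processing}, 49:1837--1848, 2001.

\end{thebibliography}

\end{document}
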